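\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}

\newcommand{\x}{{\boldsymbol x}}
\newcommand{\y}{{\boldsymbol y}}
\newcommand{\z}{{\boldsymbol z}}
\newcommand{\g}{{\boldsymbol g}}
\newcommand{\e}{{\boldsymbol e}}
\newcommand{\bv}{{\boldsymbol v}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bb}{{\boldsymbol b}}
\newcommand{\bxi}{{\boldsymbol \xi}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\bC}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\I}{{\mathbf I}}
\newcommand{\M}{{\mathbf M}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\Q}{{\mathbf Q}}
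\newcommand{\T}{{\mathbf T}}
\newcommand{\W}{{\mathbf W}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\hx}{{\hat{\x}}}
\newcommand{\hxls}{{\hx_{\mathrm{LS}}}}
\newcommand{\hxa}{{\hx_{\mathrm{ABM}}}}
\newcommand{\epsi}{\epsilon_0}
\newcommand{\epsmax}{\epsilon_{\max}}
\newcommand{\lamax}{\lambda_{\max}}
\newcommand{\bk}{\bar\kappa}

\begin{document}

\title{The Price of Blindness in Minimax Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A blind minimax estimator applies a linear minimax rule to a parameter set whose size is inferred from the data. For Gaussian linear regression, Ben-Haim and Eldar showed that spherical and ellipsoidal estimators of this kind dominate least squares when an effective dimension exceeds four. For the same sets, we construct an estimator which strictly dominates least squares whenever there are at least three parameters. At every parameter value, its mean-squared error exceeds that of the linear minimax estimator of any radius by at most 32 times the largest eigenvalue of the least-squares covariance. The bound on the excess shrinks as the radius grows, and in this refined form the constant cannot be replaced by one smaller than four. The construction applies to any ordered family of linear estimators, including Tikhonov regularization. For sets of arbitrary shape, we show that a bounded excess is impossible. The optimal worst-case order is then logarithmic in the effective dimension, and it is attained by an estimator which dominates least squares.
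\end{abstract}

\section{Introduction}
\label{se:intro}

When a deterministic vector $\x$ is observed through a linear system in Gaussian noise, the least-squares (LS) estimate has the same mean-squared error (MSE) for all $\x$. There are two classical ways to do better. If $\x$ is known to lie in a bounded set, one can use the linear estimator with the smallest worst-case MSE on that set \cite{pinsker,ebn}. The improvement may be large, but it depends on the set being correct. Alternatively, if $\x$ has three or more components, one can use a nonlinear estimator which {\it strictly dominates} LS, meaning that its MSE is lower for every $\x$ \cite{stein56,js,berger76}. This requires no prior knowledge, but in colored noise the improvement may be negligible.

Ben-Haim and Eldar \cite{be} connected the two approaches. Their blind minimax estimators (BMEs) fix the shape of the parameter set, take its radius to be the corresponding norm of the LS estimate, and apply the linear minimax rule. They proved that spherical and ellipsoidal BMEs strictly dominate LS if a certain effective dimension is greater than four. Two questions remain. Can the condition be removed? And how much is lost, compared with an estimator which is told the radius? We call this loss the {\it price of blindness}.

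Earlier work gives partial answers from two directions. Among LS-dominating methods for colored noise, those of Berger \cite{berger82} and Tan \cite{tan} are designed to follow a given Bayes rule. Tan's estimator comes close to the optimal risk over a scale class of Gaussian priors, and to the linear minimax risk over a corresponding class of hyperrectangles. A related additive bound appears in \cite{jing}. In \cite{tan,jing}, however, the direction of shrinkage is fixed in advance, and the data determine only its magnitude. The minimax estimator for an ellipsoid changes direction as the radius varies.

Families which change direction are treated in the literature on ordered smoothers. In white noise, Kneip \cite{kneip} matched the best member of such a family up to a term of the order of the square root of its risk. This was reduced to a logarithm in \cite{cgk}, and to an unspecified constant multiple of the noise variance by Bellec and Yang \cite{by}. These bounds permit an MSE higher than that of LS. Blockwise James--Stein methods (see, e.g., \cite{ct}) can retain dominance in white noise, but their bounds contain a term for every block.

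In this paper, we obtain dominance and a bounded price with one estimator, for arbitrary noise covariance. It averages the minimax rules over a data-dependent distribution of radii. The result covers every ellipsoid considered in \cite{be}, and it requires only three parameters, the number below which LS is admissible \cite{stein56,js}. We then ask whether the price is bounded for all shapes. It is not, and we determine its worst-case order.

Section~\ref{se:setting} describes the setting and explains why the estimators of \cite{be} must be modified. The main result is proved in Section~\ref{se:abme}, and Section~\ref{se:tikhonov} applies it to regularization. Arbitrary parameter sets are the subject of Section~\ref{se:general}. The remaining gaps are discussed in Section~\ref{se:discuss}.

Boldface denotes vectors and matrices, and $(\cdot)^*$ is the transpose. All quantities are real; a circular complex model is a real model of twice the dimension. We write $\A\preceq\D$ if $\D-\A$ is positive semidefinite. The eigenvalues of a symmetric matrix are $\lamax=\lambda_1\ge\lambda_2\ge\cdots$. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $a_+=\max(a,0)$.

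\section{Blind Minimax Estimation and Its Price}
\label{se:setting}

Let $\y=\bH\x+\boldsymbol\nu$, where $\x\in\mathbb R^m$ is unknown, $\bH$ is known and has full column rank, and $\boldsymbol\nu$ is zero-mean Gaussian with known positive definite covariance $\bC$. Define
\[
\Q=\bH^*\bC^{-1}\bH,\qquad \bv=\bH^*\bC^{-1}\y\sim\mathcal N(\Q\x,\Q),\qquad \hxls=\Q^{-1}\bv .
\]
We write $\MSE(\hx,\x)=E\|\hx-\x\|^2$. The MSE of $\hxls$ is $\epsi=\tr\Q^{-1}$. As in \cite{be}, $\epsmax=\lamax(\Q^{-1})$, and $d=\epsi/\epsmax$ is the effective dimension. Our risk calculations use the following identity \cite{stein81}.

\begin{lemma}[Stein]\label{le:stein}
Let $\g$ be weakly differentiable, with $E\|\g(\bv)\|^2$ and all $E|\partial g_i/\partial v_j|$ finite. Then
\[
\MSE(\hxls-\g(\bv),\x)=\epsi-E\,\Gamma[\g],\qquad\text{where }\ \Gamma[\g]=2\dv\g-\|\g\|^2 .
\]
\end{lemma}

In particular, the linear estimator $\hx_\W=\hxls-\W\bv$ satisfies
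\begin{equation}\label{eq:linear}
\MSE(\hx_\W,\x)=\epsi-2\tr\W+E\|\W\bv\|^2 .
\end{equation}
For $m\ge3$, Berger's estimator \cite{berger76}
\begin{equation}\label{eq:berger}
\hxls-(m-2)\,\bv/\|\bv\|^2
\end{equation}
has $\Gamma=(m-2)^2/\|\bv\|^2$, and thus strictly dominates LS.

Let $\cS_L$, $L>0$, be nonempty bounded sets which increase with $L$. Let $R(L)$ be the smallest worst-case MSE on $\cS_L$ among linear estimators. It is attained by an estimator $\hx_{\W_L}$ for which
\begin{equation}\label{eq:minimax}
\zero\preceq\W_L\preceq\Q^{-1},\qquad R(L)=\epsi-\tr\W_L .
\end{equation}
Indeed, by sufficiency we need only consider linear functions of $\bv$. The MSE \eqref{eq:linear} is convex and coercive in $\W$, and affine in $\M=\x\x^*$. It therefore has a saddle point when $\M$ ranges over the closed convex hull of $\{\x\x^*:\x\in\cS_L\}$. At the saddle point $\W=(\Q+\Q\M\Q)^{-1}$, which gives \eqref{eq:minimax}.

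We call $\cS_L=\{\x:\x^*\T\x\le L^2\}$ an {\it aligned ellipsoid} if $\T$ is positive definite and commutes with $\Q$. In a common eigenbasis, write $\Q=\diag(\sigma_i)$ and $\T^{1/2}=\diag(\theta_i)$. Pinsker's solution \cite{pinsker,ebn} is
\begin{equation}\label{eq:pinsker}
\W_L=\diag\bigl(\sigma_i^{-1}\min(1,\alpha\theta_i)\bigr),\qquad\text{where }\ \sum_i\sigma_i^{-1}\theta_i(1-\alpha\theta_i)_+=\alpha L^2 .
\end{equation}
The BMEs of \cite{be} take $\T=\I$ or $\T=\Q^b$ and substitute $L^2=\hxls^*\T\hxls$ into \eqref{eq:pinsker}. We refer to this as the plug-in BME. With $\N=\T^{1/2}\Q^{-1}$, Theorems~1 and~2 of \cite{be} state that it strictly dominates LS if
\begin{equation}\label{eq:old}
d_\T=\tr\N/\lamax(\N)>4 .
\end{equation}
The following observation shows that neither of our goals can be met by a better analysis of this estimator.

\begin{proposition}\label{pr:plugin}
If $d_\T<4$, the plug-in BME does not dominate LS. For $\T=\I$, its MSE at $\x=\zero$ is at least $\epsi/4$, although $R(L)\to0$ as $L\to0$.
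\end{proposition}

\begin{IEEEproof}
The function $\g$ of the plug-in BME is locally Lipschitz. For large $\|\bv\|$ it equals $\alpha\N\bv$, with $\alpha=\tr\N/(\|\N\bv\|^2+c)$ and $c=\tr(\T\Q^{-1})$, so that
\[
\Gamma[\g]=2\alpha\tr\N-\alpha^2\|\N\bv\|^2-4\alpha\frac{\bv^*\N^3\bv}{\|\N\bv\|^2+c}=O(\|\bv\|^{-2}).
\]
Let $\bu$ be a unit leading eigenvector of $\N$, take $\x=\rho\Q^{-1}\bu$, and let $\rho\to\infty$. The event $\|\bv\|<\rho/2$ has exponentially small probability, so bounded convergence gives $\rho^2E\,\Gamma[\g]\to d_\T(d_\T-4)$. This proves the first claim. For $\T=\I$ and $\x=\zero$, the squared error is $s^3/(s+\epsi)^2$ with $s=\|\hxls\|^2$. This function is convex and $Es=\epsi$, so the second claim follows from Jensen's inequality.
\end{IEEEproof}

\section{The Averaged Blind Minimax Estimator}
\label{se:abme}

\subsection{Motivation}

One would like to choose the radius by maximizing $2\tr\W_L-\|\W_L\bv\|^2$, which is an unbiased estimate of the gain over LS. A data-dependent choice, however, contributes a negative term to the divergence in Lemma~\ref{le:stein}. Averaging over several radii contributes a positive term, namely the variance of the estimates being averaged. Leung and Barron \cite{lb}, building on George \cite{george}, observed that the second term can cancel the first when exponential weights are used; see also \cite{ds}. Their bound pays for the entropy of the weights, which grows with the number of good candidates.

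We use the same cancellation with different weights. For each radius, we decide whether to go past it by comparing only the {\it best} candidates on its two sides. The number of candidates then plays no role. The comparison is made at the scale of the shrinkage involved, and a small correction of James--Stein type covers the remaining loss.

The construction uses only one property of \eqref{eq:pinsker}. Following the notion of ordered smoothers \cite{kneip}, we call a bounded set $\cW$ of positive semidefinite matrices a {\it chain} if its members commute and are totally ordered by $\preceq$. The matrices \eqref{eq:pinsker} form a chain.

\subsection{Construction}

Let $\cW$ be a chain, and suppose first that $m\ge17$. We work in an orthonormal basis in which its members are diagonal. Adjoin $\zero$ and a large multiple of $\I$ to $\cW$, and take the closure. Each diagonal entry is then a nondecreasing $1$-Lipschitz function of the trace. Linear interpolation across the gaps gives a monotone Lipschitz path which contains $\cW$.

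At each point of the path, let $\kappa$ be the 17th largest diagonal entry, and lower all larger entries to $\kappa$. Contract the initial segment on which $\kappa=0$ to a point. After rescaling the parameter, we obtain nondecreasing Lipschitz functions $w_1,\dots,w_m$ on $[0,1]$, with $w_i(0)=0$. The maximum $\kappa(t)=\max_iw_i(t)$ is attained by at least 17 indices, and it is positive for $t>0$. Put $\kappa_1=\kappa(1)$.

For $0<k\le\kappa_1$, let $u_k$ be the first time at which $\kappa=k$. Let $B_k$ consist of the first 17 indices $i$ with $w_i(u_k)=k$. None of these objects depends on the data.

Now let $z_i=v_i^2$, and define the estimated gain and its penalized version,
\[
G(t)=\sum_i\bigl(2w_i(t)-w_i(t)^2z_i\bigr),\qquad F(t)=G(t)-32\kappa(t).
\]
For $0<u\le1$, the two sides of $u$ are compared by a max--min formula of the kind used in isotonic regression:
\begin{equation}\label{eq:Delta}
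\Delta(u)=\max_{u\le t\le1}\ \min_{0\le s\le u}\frac{F(t)-F(s)}{8\kappa(t)},\qquad p(u)=\frac1{1+e^{-\Delta(u)}} .
\end{equation}
The averaged weights are
\[
\bar w_i=\int_0^1p\,dw_i,\qquad \bk=\int_0^1p\,d\kappa>0 .
\]
With $\mathcal I=\{k:8\bk<k\le\kappa_1\}$, which may be empty, the correction is
\begin{equation}\label{eq:omega}
\omega_i=\frac1{32}\int_{\mathcal I}f_k^2\,1\{i\in B_k\}\,dk,\qquad f_k=\frac{64}{64+k\zeta_k},\qquad \zeta_k=\sum_{i\in B_k}z_i .
\end{equation}
The {\it averaged BME} (ABME) is
\begin{equation}\label{eq:abme}
\hxa=\hxls-\diag(\bar w_i+\omega_i)\,\bv .
\end{equation}
Equalizing the largest weights is also a feature of Tan's estimator \cite{tan}, and sums of James--Stein terms on subsets of coordinates were used in \cite{bhatt,berger82}. For $3\le m\le16$, we define $\hxa$ to be Berger's estimator \eqref{eq:berger}.

\subsection{Dominance and Price}

\begin{theorem}\label{th:main}
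Let $m\ge3$, let $\cS_L$ be any aligned ellipsoid, and let $\hxa$ be the ABME of the chain \eqref{eq:pinsker}. Then $\hxa$ strictly dominates the LS estimator, and for all $\x\in\mathbb R^m$ and all $L>0$,
\begin{equation}\label{eq:oracle}
\MSE(\hxa,\x)\le\MSE(\hx_{\W_L},\x)+32\lamax(\W_L).
\end{equation}
In particular, for all $L>0$,
\begin{equation}\label{eq:price}
\sup_{\x\in\cS_L}\MSE(\hxa,\x)\le R(L)+32\lamax(\W_L)\le R(L)+32\epsmax .
\end{equation}
\end{theorem}

Thus the price of blindness is at most $32\epsmax$, whereas that of the spherical plug-in BME is at least $d\epsmax/4$. The first inequality in \eqref{eq:price} remains informative at large radii, where the available gain is itself smaller than $\epsmax$. For example, let $\T=\Q^b$ with $b\le0$, the range recommended in \cite{be}. The same index then maximizes $\sigma_i^{-1}$ and $\theta_i$, and \eqref{eq:pinsker} gives $\tr\W_L/\lamax(\W_L)\ge d_\T$. Hence, for all $L$ and all $\x\in\cS_L$,
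\[
\epsi-\MSE(\hxa,\x)\ge\Bigl(1-\frac{32}{d_\T}\Bigr)\bigl(\epsi-R(L)\bigr).
\]
The ratio in \eqref{eq:old} is no longer needed for dominance. It now bounds the fraction of the minimax gain which can be lost.

We will deduce Theorem~\ref{th:main} from a sharper statement about arbitrary chains.

\begin{proposition}\label{pr:chain}
For $m\ge3$, the ABME of a chain $\cW$ strictly dominates LS, and for all $\x$ and all $\W\in\cW$,
\begin{equation}\label{eq:chain}
\MSE(\hxa,\x)\le\MSE(\hx_\W,\x)+2\sum_{i\le\min(m,16)}\lambda_i(\W).
\end{equation}
\end{proposition}

The proof requires two lemmas. In both, $m\ge17$ and $\z$ is fixed. Let $t_*$ be the smallest maximizer of $F$ on $[0,1]$, and put $F_*=F(t_*)$ and $\kappa_*=\kappa(t_*)$. Let $s_u$ be the smallest maximizer of $F$ on $[0,u]$, and let $t_u$ be the smallest maximizer in \eqref{eq:Delta}. The function $\Delta$ is continuous and nonincreasing on $(0,1]$, and it has the following properties.
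\begin{itemize}
\item[(A)] If $u<t_*$, then $\Delta(u)>0$, $t_u\le t_*$, and $\Delta$ is constant on $[s_u,u]\cap(0,1]$.
\item[(B)] If $u\ge t_*$, then $\Delta(u)\le0$, $s_u=t_*$, and $\Delta$ is constant on $[u,t_u]$.
\end{itemize}
To see (A), note that $t=t_*$ gives a positive ratio in \eqref{eq:Delta}, which no larger $t$ can exceed. Moving $u$ down to $s_u$ leaves $\max_{s\le u}F(s)$ unchanged, and adds only candidates $t$ with nonpositive ratios. In (B), moving $u$ up to $t_u$ keeps the optimal pair $(t_*,t_u)$ available.

It is convenient to view $\bar w_i$ as an expectation. Let $\Lambda$ be an auxiliary logistic variable, so that $\Pr\{\Lambda>c\}=1/(1+e^c)$. Then
\begin{equation}\label{eq:logistic}
E_\Lambda(\Lambda-c)_+=\ln(1+e^{-c})\le e^{-c},\qquad E_\Lambda|\Lambda|=2\ln2 .
\end{equation}
Put $\tau=\sup\{u\in(0,1]:\Delta(u)+\Lambda>0\}$, with $\sup\emptyset=0$. For $0<u<1$, we have $\tau>u$ exactly when $\Lambda>-\Delta(u)$, and this event has probability $p(u)$. Therefore $\bar w_i=E_\Lambda w_i(\tau)\le E_\Lambda\kappa(\tau)=\bk$. The first lemma shows that $\tau$ nearly maximizes $F$.

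\begin{lemma}\label{le:select}
For $\Lambda\ne0$, we have $F(\tau)\ge F_*-8|\Lambda|\max(\kappa(\tau),\kappa_*)$.
\end{lemma}

\begin{IEEEproof}
We may assume that $\tau\ne t_*$. If $\Lambda>0$, then $\tau>t_*$ by (A). For $t_*<u<\tau$, (B) gives $\Delta(t_u)=\Delta(u)>-\Lambda$. Hence $u\le t_u\le\tau$ and $F(t_u)\ge F_*-8\Lambda\kappa(\tau)$. Now let $u\uparrow\tau$.

If $\Lambda<0$, then $\tau<t_*$ by (B). For $\tau<u<t_*$, we have $\Delta(u)\le|\Lambda|$, so (A) gives $\tau\le s_u\le u$. Taking $t=t_*$ in \eqref{eq:Delta} shows that $F(s_u)\ge F_*-8|\Lambda|\kappa_*$. Now let $u\downarrow\tau$.
\end{IEEEproof}

Each ratio in \eqref{eq:Delta} is affine in $z_i$, with slope in $[-\kappa_1/8,0]$. Thus $\bar w_i$ and $\bk$ are bounded Lipschitz functions of $\z$, and they are nonincreasing in every coordinate. The functions $\omega_i$ are also bounded and Lipschitz, so Lemma~\ref{le:stein} applies to \eqref{eq:abme}. Writing $\partial_i=\partial/\partial z_i$, any function of the form $g_i=c_i(\z)v_i$ with Lipschitz $c_i$ satisfies, almost everywhere,
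\begin{equation}\label{eq:diag}
\Gamma[\g]=\sum_i\bigl(2c_i-c_i^2z_i+4z_i\partial_ic_i\bigr).
\end{equation}
The second lemma shows that the variance of $w_i(\tau)$ pays for the derivative term, with a surplus at the levels above $\kappa_*$.

\begin{lemma}\label{le:variance}
Let $\bar\g=\diag(\bar w_i)\bv$ and $\ell_k=(k-\kappa_*)^2\zeta_k/(2k)$. Almost everywhere,
\[
\Gamma[\bar\g]\ge E_\Lambda G(\tau)+\int_{\kappa_*}^{\kappa_1}\ell_k\,p(u_k)\,dk .
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:diag},
\begin{equation}\label{eq:split}
\Gamma[\bar\g]=E_\Lambda G(\tau)+\sum_iz_i\bigl(\Var_\Lambda w_i(\tau)+4\partial_i\bar w_i\bigr).
\end{equation}
Since $w_i(\tau)=\int1\{\tau>u\}\,dw_i(u)$,
\[
\Var_\Lambda w_i(\tau)=\iint_{u<u'}V\,dw_i(u)\,dw_i(u'),\qquad V=2p(u')\bigl(1-p(u)\bigr).
\]
To bound the derivative, increase $z_i$ and keep $t=t_u$ in \eqref{eq:Delta}. The right derivative of $\max_{s\le u}F(s)$ is the largest value of $-w_i(s)^2$ among its maximizers (Danskin's formula), which is $-w_i(s_u)^2$. The lower right derivative of $\Delta(u)$ is therefore at least
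\[
-\frac{w_i(t_u)^2-w_i(s_u)^2}{8\kappa(t_u)}\ge-\frac{\rho(u)}4\bigl(w_i(t_u)-w_i(s_u)\bigr),\qquad \rho(u)=\frac12+\frac{\kappa(s_u)}{2\kappa(t_u)}\le1 .
\]
Put $\phi=\rho\,p(1-p)$. The difference quotients are bounded, so Fatou's lemma gives
\[
-4\partial_i\bar w_i\le\int\phi(u)\bigl(w_i(t_u)-w_i(s_u)\bigr)\,dw_i(u)=\iint_{u<u'}D\,dw_i(u)\,dw_i(u'),
\]
where
\[
D=\phi(u)\,1\{u'\le t_u\}+\phi(u')\,1\{u\ge s_{u'}\}.
\]
The measure $dw_i$ has no atoms, so it suffices to compare $D$ with $V$ in three cases.
\begin{enumerate}
\item Let $u<t_*<u'$. Both indicators vanish by (A) and (B), so $D=0$.
\item Let $u<u'<t_*$. If $u\ge s_{u'}$, then $p(u)=p(u')$ by (A), and $D\le V$. Otherwise $D\le1-p(u)\le V$, because $p(u')\ge1/2$.
\item Let $t_*<u<u'$. Each factor $\rho$ which multiplies a nonzero indicator is at most $\bar\rho=\frac12+\kappa_*/(2\kappa(u'))$. Also, $V\ge p(u')$, because $p(u)\le1/2$. If $u'\le t_u$, then $p(u)=p(u')$ by (B), and $D\le\bar\rho V$. Otherwise $D\le\bar\rho\,p(u')\le\bar\rho V$. In either event, $V-D\ge(1-\bar\rho)p(u')$.
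\end{enumerate}
Integrating over the smaller variable in the third case, we obtain
\[
\Var_\Lambda w_i(\tau)+4\partial_i\bar w_i\ge\frac12\int_{t_*}^1\Bigl(1-\frac{\kappa_*}{\kappa(u)}\Bigr)p(u)\bigl(w_i(u)-w_i(t_*)\bigr)\,dw_i(u).
\]
Change variables to $k=w_i(u)$, and retain only the levels $k>\kappa_*$ for which $i\in B_k$. At such a level, $w_i$ first reaches $k$ at time $u_k$, and $\kappa(u_k)=k$. Since $w_i(t_*)\le\kappa_*$, the right-hand side is at least
\[
\int_{\kappa_*}^{\kappa_1}\frac{(k-\kappa_*)^2}{2k}\,p(u_k)\,1\{i\in B_k\}\,dk .
\]
Substitution into \eqref{eq:split} proves the lemma.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{pr:chain}]
For $m\le16$, the right-hand side of \eqref{eq:chain} is at least $\epsi$ by \eqref{eq:linear}, so the dominance of \eqref{eq:berger} suffices. Let $m\ge17$, and put $\g=\diag(\bar w_i+\omega_i)\bv$. We will show that
\begin{equation}\label{eq:pointwise}
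\Gamma[\g]>F_*\qquad\text{almost everywhere.}
\end{equation}

We begin with $\bar\g$. Let $\chi_k=1\{\Lambda>-\Delta(u_k)\}$, so that $E_\Lambda\chi_k=p(u_k)$ and $\kappa(\tau)=\int_0^{\kappa_1}\chi_k\,dk$. Since $\chi_k$ is nonincreasing in $k$, and $p(u_k)\ge1/2$ for $k<\kappa_*$,
\[
\max(\kappa(\tau),\kappa_*)=\kappa_*+\int_{\kappa_*}^{\kappa_1}\chi_k\,dk,\qquad
24\bk\ge12\kappa_*+24\int_{\kappa_*}^{\kappa_1}p(u_k)\,dk .
\]
For $k>\kappa_*$, (B) shows that $\Lambda>0$ whenever $\chi_k=1$. We combine Lemmas~\ref{le:select} and~\ref{le:variance} with $G=F+32\kappa$, \eqref{eq:logistic}, and $16\ln2<12$, to obtain
\begin{align*}
\Gamma[\bar\g]&\ge F_*+32\bk-12\kappa_*-\int_{\kappa_*}^{\kappa_1}E_\Lambda\{(8\Lambda-\ell_k)\chi_k\}\,dk\\
&\ge F_*+8\bk-\int_{\kappa_*}^{\kappa_1}E_\Lambda(8\Lambda-24-\ell_k)_+\,dk\\
&\ge F_*+8\bk-\frac25\int_{\kappa_*}^{\kappa_1}e^{-\ell_k/8}\,dk ,
\end{align*}
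where we used $8e^{-3}<2/5$. The levels $k\le8\bk$ contribute at most $8\bk$ to the last integral. For $k\in\mathcal I$, we have $k>8\bk\ge4\kappa_*$. Thus $\ell_k\ge k\zeta_k/4$, and $e^{-\ell_k/8}\le e^{-k\zeta_k/32}\le f_k^2$. With $J=\int_{\mathcal I}f_k^2\,dk$, it follows that
\begin{equation}\label{eq:deficit}
\Gamma[\bar\g]\ge F_*+\frac{24}5\bk-\frac25J .
\end{equation}

Next, we show that the correction makes up for the last term. By \eqref{eq:diag},
\[
\Gamma[\g]-\Gamma[\bar\g]=\sum_i(2\omega_i+4z_i\partial_i\omega_i)-2\sum_i\bar w_i\omega_iz_i-\sum_i\omega_i^2z_i .
\]
Increasing $z_i$ can only enlarge $\mathcal I$. A lower bound on $\partial_i\omega_i$ is therefore obtained by differentiating only the integrand in \eqref{eq:omega}. Since $|B_k|=17$ and $\sum_{i\in B_k}z_i\partial_i(f_k^2)\ge-2f_k^2$,
\[
\sum_i(2\omega_i+4z_i\partial_i\omega_i)\ge\frac{34-8}{32}J=\frac{13}{16}J .
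\]
For the second sum, we use $\bar w_i\le\bk$, the bound $f_k\zeta_k\le64/k$, and the Cauchy--Schwarz inequality:
\[
2\sum_i\bar w_i\omega_iz_i\le4\bk\int_{\mathcal I}\frac{f_k}k\,dk\le\sqrt{2J\bk}\le4\bk+\frac J8 .
\]
For the third sum, write $\omega_i^2$ as twice a double integral over $k'<k$. The inner integral of $f_{k'}^2$ is at most $\min(k,J)$. Since $\int_0^\infty\min(1,J/k)^2dk=2J$,
\[
\sum_i\omega_i^2z_i\le\frac2{32^2}\int_{\mathcal I}f_k^2\zeta_k\min(k,J)\,dk\le\frac18\int_{\mathcal I}f_k\min(1,J/k)\,dk\le\frac{\sqrt2}8J .
\]
Combining these bounds with \eqref{eq:deficit} gives
\[
\Gamma[\g]\ge F_*+\frac45\bk+\Bigl(\frac{13}{16}-\frac25-\frac18-\frac{\sqrt2}8\Bigr)J .
\]
The coefficient of $J$ is positive and $\bk>0$, which proves \eqref{eq:pointwise}.

Since $F_*\ge F(0)=0$, Lemma~\ref{le:stein} yields strict dominance. Finally, let $\W\in\cW$, and let $t$ be the corresponding point of the path. Lowering the 16 largest entries of $\W$ to $\kappa(t)$ does not increase $\|\W\bv\|$, and it reduces the trace by $\sum_{i\le16}\lambda_i(\W)-16\kappa(t)$. Hence
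\[
F_*\ge F(t)\ge2\tr\W-\|\W\bv\|^2-2\sum_{i\le16}\lambda_i(\W).
\]
Taking expectations and using \eqref{eq:linear} gives \eqref{eq:chain}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Apply Proposition~\ref{pr:chain} to the chain \eqref{eq:pinsker}, and note that $\W_L\preceq\Q^{-1}$.
\end{IEEEproof}

A term proportional to $\lamax(\W_L)$ cannot be avoided in \eqref{eq:price}, even for spheres in white noise. This follows from the classical information-inequality argument (cf.\ \cite{stein56}).

\begin{proposition}\label{pr:four}
Let $m\ge3$ and $\bH=\bC=\T=\I$. If an estimator satisfies $\MSE(\hx,\x)\le R(L)+c\,\lamax(\W_L)$ for all $L$ and all $\x\in\cS_L$, then $c\ge4-4/m$.
\end{proposition}

\begin{IEEEproof}
Here $\W_L=m\I/(m+L^2)$. Write $\hx=\bv-\g(\bv)$. The function $\bb(\x)=E\g(\bv)$ is smooth, and $\dv\bb=E\{(\bv-\x)^*\g\}$. Letting $L\downarrow\|\x\|$, we obtain
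\[
\frac{m(m-c)}{m+\|\x\|^2}\le m-\MSE(\hx,\x)\le2\dv\bb-\|\bb\|^2 .
\]
Multiply by $\psi^2$, where $\psi$ is smooth and compactly supported, and integrate by parts. The right-hand side becomes $\int(-4\psi\,\bb^*\nabla\psi-\psi^2\|\bb\|^2)\le4\int\|\nabla\psi\|^2$. Replacing $\psi(\x)$ by $\psi(\x/\rho)$ and letting $\rho\to\infty$ gives
\[
m(m-c)\int\frac{\psi^2}{\|\x\|^2}\le4\int\|\nabla\psi\|^2 .
\]
The infimum of $\int\|\nabla\psi\|^2\big/\int\psi^2\|\x\|^{-2}$ is the sharp Hardy constant $(m-2)^2/4$. Thus $m(m-c)\le(m-2)^2$.
\end{IEEEproof}

\section{Application to LS Regularization}
\label{se:tikhonov}

The Tikhonov, or ridge, estimator is $\hx_\gamma=(\Q+\gamma\I)^{-1}\bv$. Natural data-driven choices of $\gamma$ can perform worse than LS. This was observed numerically for an empirical Bayes choice in \cite{be}, and for the unbiased-risk choice of \cite{xkb} in \cite{tan}. However, the matrices $\Q^{-1}-(\Q+\gamma\I)^{-1}$ form a chain. By Proposition~\ref{pr:chain}, for $m\ge3$ their ABME strictly dominates LS and satisfies
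\[
\MSE(\hxa,\x)\le\inf_{\gamma\ge0}\Bigl\{\MSE(\hx_\gamma,\x)+\frac{32\gamma\epsmax^2}{1+\gamma\epsmax}\Bigr\}\qquad\text{for all }\x .
\]
One can therefore nearly match the best regularization parameter without ever losing to LS, whatever the condition number of $\Q$. Truncated singular value decompositions also form a chain, and so do the ordered smoothers of \cite{kneip,by}. For the latter, Proposition~\ref{pr:chain} strengthens the bound in expectation of \cite{by} by adding dominance, an explicit constant, and colored noise.

\section{Parameter Sets of Arbitrary Shape}
\label{se:general}

\subsection{Dominance and Price}

For a general set, the matrices $\W_L$ need not commute or be ordered. Dominance can still be achieved, at a logarithmic price.

\begin{theorem}\label{th:general}
Let $m\ge3$, and let $\cS_L$ be any increasing family of nonempty bounded sets. There exists an estimator $\hx$ which strictly dominates LS and satisfies, for all $L$,
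\[
\sup_{\x\in\cS_L}\MSE(\hx,\x)\le R(L)+32(7+\ln d)\,\epsmax .
\]
\end{theorem}

We use $Q$-aggregation \cite{drz}, in the form developed for linear estimators by Bellec \cite{bellec}; the basic inequality \eqref{eq:basic} below is due to him. The additional point is that any loss of the aggregate relative to LS is exponentially small, so that a small James--Stein component cancels it. To see this, we need a version of Bellec's moment bound which keeps a negative term in the exponent. We rescale so that $\epsmax=1$ and $\epsi=d$, and write $\e=\hxls-\x$.

\begin{lemma}\label{le:mgf}
Let $-\Q^{-1}\preceq\D\preceq\Q^{-1}$, and put $U(\D)=2\e^*\D\bv-2\tr\D-\frac12\|\D\bv\|^2$ and $\delta=E\|\D\bv\|^2$. Then $Ee^{U(\D)/32}\le e^{-\delta/150}$.
\end{lemma}

\begin{IEEEproof}
Let $\bxi=\Q^{1/2}\e\sim\mathcal N(\zero,\I)$ and $\bh=\Q^{-1/2}\D\bv$. Then $\bh$ is an affine function of $\bxi$, with linear part $\A=\Q^{-1}(\Q^{1/2}\D\Q^{1/2})$. We have $\|\A\|\le1$, $\tr\A=\tr\D$, $\|\bh\|\le\|\D\bv\|$, and $\|\A\|_F^2\le E\|\bh\|^2\le\delta$. Consequently,
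\[
\frac{U(\D)}{16}\le X-\frac3{128}\|\D\bv\|^2,\qquad X=\frac{\bxi^*\bh-\tr\A}8-\frac{\|\bh\|^2}{128}.
\]
The change of variables $\bxi\mapsto\bxi-\bh/8$ gives
\[
Ee^X=\frac{e^{-\tr\A/8}}{\det(\I-\A/8)}=\exp\sum_{n\ge2}\frac{\tr\A^n}{n8^n}\le e^{\delta/112},
\]
since $|\tr\A^n|\le\|\A\|_F^2$ for $n\ge2$. For a scalar $Y\sim\mathcal N(\mu,s)$ with $s\le1$, and $c>0$,
\[
Ee^{-cY^2}=(1+2cs)^{-1/2}e^{-c\mu^2/(1+2cs)}\le e^{-c(s+\mu^2)/(1+2c)} .
\]
The covariance of $\D\bv$ is $\D\Q\D\preceq\Q^{-1}\preceq\I$, so $Ee^{-3\|\D\bv\|^2/128}\le e^{-3\delta/134}$. The lemma follows from the Cauchy--Schwarz inequality, because $\frac12(\frac3{134}-\frac1{112})>\frac1{150}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:general}]
Let $\cJ$ be the set of integers $j\ge3$ such that $\tr\W_L\ge j$ for some $L$. Then $|\cJ|\le d$. For a radius with $\tr\W_L<3$, the required bound follows from dominance and \eqref{eq:minimax}. In particular, \eqref{eq:berger} suffices if $\cJ$ is empty, so we assume that it is not.

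Fix $j\in\cJ$. For each $L$ with $\tr\W_L\ge j$, consider the matrices which satisfy
\begin{equation}\label{eq:grid}
\zero\preceq\W\preceq\Q^{-1},\qquad\tr\W\ge j,\qquad\sup_{\x\in\cS_L}\MSE(\hx_\W,\x)\le\epsi-j .
\end{equation}
These sets of matrices are nonempty, compact, and nested, so they have a common element $\W^{(j)}$. Put $\g_j=\W^{(j)}\bv$, $\delta_j=E\|\g_j\|^2$, and $P_j=P=32\ln(650d)$. Add the index $0$, with $\W^{(0)}=\zero$, $\g_0=\zero$, and $P_0=0$.

Let $\hat\pi$ maximize, over probability vectors $\pi$ on $\cJ\cup\{0\}$, the function
\[
\Phi(\pi)=\sum_j\pi_j\Bigl(2\tr\W^{(j)}-\|\g_j\|^2-P_j+\tfrac12\|\g_j-\g_\pi\|^2\Bigr),\qquad\g_\pi=\sum_j\pi_j\g_j ,
\]
and let $\hat\g=\g_{\hat\pi}$. The function $\Phi$ is a linear function minus $\frac12\|\g_\pi\|^2$. Its maximum therefore exceeds its value at vertex $k$ by at least $\frac12\|\hat\g-\g_k\|^2$.

Subtracting $\g$ from $\hxls$ reduces the squared error by $\Psi(\g)=2\e^*\g-\|\g\|^2$. Expanding the squares gives
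\[
\Psi(\hat\g)=\Phi(\hat\pi)+\sum_j\hat\pi_j\Bigl(2\e^*\g_j-2\tr\W^{(j)}+P_j+\tfrac12\|\g_j-\hat\g\|^2\Bigr).
\]
Since $\|\hat\g-\g_k\|^2+\sum_j\hat\pi_j\|\g_j-\hat\g\|^2=\sum_j\hat\pi_j\|\g_j-\g_k\|^2$, we obtain, for every $k$,
\begin{equation}\label{eq:basic}
\Psi(\hat\g)\ge\Psi(\g_k)-P_k-\max_j\bigl\{U(\W^{(k)}-\W^{(j)})-P_j\bigr\}.
\end{equation}
By Lemma~\ref{le:mgf} and Jensen's inequality, the expectation of the maximum is at most $32\ln\sum_je^{-P_j/32}<1$. Thus
\begin{equation}\label{eq:agg1}
E\Psi(\hat\g)\ge E\Psi(\g_k)-P-1 .
\end{equation}
For $k=0$, we instead bound the maximum by $\sum_{j\in\cJ}(U(-\W^{(j)})-P)_+$. Using $a_+\le32e^{a/32-1}$, Lemma~\ref{le:mgf}, and $e^{-\delta/150}\le150/(e\delta)$, we find
\begin{equation}\label{eq:agg2}
E\Psi(\hat\g)\ge-\frac{4800}{e^2}\,e^{-P/32}\sum_{j\in\cJ}\frac1{\delta_j}>-\frac1d\sum_{j\in\cJ}\frac1{\delta_j}.
\end{equation}

For $j\in\cJ$, let $\g_j^\circ=(\tr\W^{(j)}-2)\,\g_j/\|\g_j\|^2$, a shrinkage term of the type studied in \cite{tan}. The matrix $\W^{(j)}$ has norm at most one and trace at least three, so its rank is at least three and Lemma~\ref{le:stein} applies. Differentiation gives $\Gamma[\g_j^\circ]\ge(\tr\W^{(j)}-2)^2/\|\g_j\|^2$, and hence $E\Psi(\g_j^\circ)\ge(j-2)^2/\delta_j$.

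Put $\eta_j=1/(d(j-2)^2)$ and $\eta=\sum_{j\in\cJ}\eta_j<2/d<1$. Our estimator is $\hx=\hxls-\g$, where $\g=(1-\eta)\hat\g+\sum_{j\in\cJ}\eta_j\g_j^\circ$. By the concavity of $\Psi$,
\[
\epsi-\MSE(\hx,\x)\ge(1-\eta)E\Psi(\hat\g)+\frac1d\sum_{j\in\cJ}\frac1{\delta_j}.
\]
The right-hand side is positive by \eqref{eq:agg2}, which proves strict dominance. It is also at least $E\Psi(\hat\g)-2$, because $E\Psi(\hat\g)\le\epsi=d$. If $\x\in\cS_L$ and $k=\lfloor\tr\W_L\rfloor\ge3$, then $E\Psi(\g_k)\ge k$ by \eqref{eq:grid}. It now follows from \eqref{eq:agg1} and \eqref{eq:minimax} that
\[
\MSE(\hx,\x)\le R(L)+P+4\le R(L)+32(7+\ln d),
\]
as required.
\end{IEEEproof}

\subsection{Necessity of the Logarithm}

One might expect the bounded price of Theorem~\ref{th:main} to extend at least to the dilates of a symmetric convex body. This is false, even in white noise, where $d=m$ and $\epsmax=1$, and even if dominance is not required.

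\begin{theorem}\label{th:lower}
Let $\bH=\bC=\I$. For every $m$, there is a convex body $\cK\subset\mathbb R^m$, invariant under sign changes of the coordinates, such that for $\cS_L=L\cK$ every estimator $\hx$ satisfies
\[
\sup_{L>0}\ \Bigl\{\sup_{\x\in\cS_L}\MSE(\hx,\x)-R(L)\Bigr\}\ge\frac{\ln m}{56}-6 .
\]
\end{theorem}

We design $\cK$ so that the radius reveals the position of one large component of $\x$, while the other components carry almost no information about the radius. The numerical constants have not been optimized.

\begin{IEEEproof}
Let $N=\lfloor(m/73)^{1/14}\rfloor$. If $N<2$, the claimed bound is negative, and any body will do because $R(L)\to0$ as $L\to0$. Otherwise, split $\x=(\x_A,\x_B,\x_C)$ into blocks of lengths $N$, $q=8N^6$, and $r=m-N-q\ge64N^{14}$. For $1\le i\le N$, put
\[
b_i=Nq/i-N^2i-q/4,\qquad\text{so that }\ 0<b_i\le8N^7\le\sqrt r .
\]
Let $\mathcal E_i$ be the set of vectors with the following properties: $\x_A$ has a single nonzero entry $\pm\sqrt{\ln N}$, in position $i$; $\|\x_B\|^2=q$; and every entry of $\x_C$ is $\pm\sqrt{b_i/r}$. Let $\cK$ be the convex hull of $\bigcup_i\sqrt i\,\mathcal E_i$. It is compact, has the stated symmetry, and spans $\mathbb R^m$. With $L_j=j^{-1/2}$, we have $\mathcal E_j\subset L_j\cK$.

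We first bound $R(L_j)$ from above. Define $\beta>0$ by $\beta^2=\frac14+2N^2j/q$. Consider the linear estimator which keeps the $j$th entry of $\y_A$, multiplies $\y_B$ by $1-\beta$, and sets all other entries to zero. Its variance is $1+q(1-\beta)^2$. Its squared bias on $\sqrt{i/j}\,\mathcal E_i$ is
\[
\frac ij\bigl(1\{i\ne j\}\ln N+q\beta^2+b_i\bigr)=\frac{Nq+N^2j^2-N^2(i-j)^2+1\{i\ne j\}\,i\ln N}j .
\]
This is largest at $i=j$, because $i\ln N\le N^2$. By convexity, the squared bias is at most $q\beta^2+b_j$ throughout $L_j\cK$. Since $0\le\beta-\frac12\le\beta^2-\frac14\le2N^3/q$,
\begin{equation}\label{eq:RLj}
R(L_j)\le1+\frac q2+2q\Bigl(\beta-\frac12\Bigr)^2+b_j\le\frac q2+b_j+2 .
\end{equation}

Now draw $j$ uniformly from $\{1,\dots,N\}$, and draw $\x\in\mathcal E_j$ as follows. The nonzero entry of $\x_A$ is positive, $\x_B$ is uniform on its sphere, and the signs in $\x_C$ are uniform, with all choices independent. We bound the average squared error of an arbitrary estimator on each block.

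For block $C$, we may reveal $j$. Put $a^2=b_j/r\le1$. The posterior mean of an entry is $a\tanh(ay)$, whose second moment is at most $a^4(1+a^2)\le2a^4$. The error given $j$ is therefore at least $b_j-2b_j^2/r\ge b_j-2$.

For block $B$, only $\y_B$ is informative. Put $\gamma=\sqrt q\,\|\y_B\|$, and let $c$ be the cosine of the angle between $\x_B$ and $\y_B$. Its posterior density is proportional to $e^{\gamma c}(1-c^2)^{(q-3)/2}$. Let $\mu\ge0$ be its posterior mean. By rotational symmetry, the minimal error is $q(1-E\mu^2)$. Integration by parts gives
\[
(q-1)\mu=\gamma\,E\{1-c^2\mid\y_B\}\le\gamma(1-\mu^2).
\]
The convex function $s/(1-s)^2$ lies above its tangent at $s=1/2$, and $E\gamma^2=2q^2$. Hence
\[
2+12\Bigl(E\mu^2-\frac12\Bigr)\le E\frac{\mu^2}{(1-\mu^2)^2}\le\frac{2q^2}{(q-1)^2}.
\]
It follows that $E\mu^2\le\frac12+\frac1q$, so the error is at least $q/2-1$.

For block $A$, we bound the information which $\y$ carries about $j$. Block $B$ carries none. Given $j$, the Kullback--Leibler divergence of $\y_A$ from pure noise is $\frac12\ln N$. Each entry of $\y_C$ has a likelihood ratio with second moment $\cosh(b_j/r)$ under pure noise, so the divergence of $\y_C$ is at most $r\ln\cosh(b_j/r)\le\frac12$. The mutual information is thus at most $\frac12\ln N+\frac12$. By Fano's inequality, any guess of $j$ is wrong with probability at least $\frac12-1.2/\ln N$. Guess $j$ by rounding $\hx_A$ to the nearest possible value of $\x_A$. These values are a distance $\sqrt{2\ln N}$ apart, so a wrong guess implies a squared error of at least $\frac12\ln N$. The average error on this block is at least $\frac14\ln N-0.6$.

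Adding the three bounds and subtracting \eqref{eq:RLj}, the average of $\MSE(\hx,\x)-R(L_j)$ is at least $\frac14\ln N-5.6$. The theorem follows because $N\ge\frac12(m/73)^{1/14}$.
\end{IEEEproof}

\section{Discussion}
\label{se:discuss}

Theorem~\ref{th:main} and Proposition~\ref{pr:four} place the best universal coefficient of $\lamax(\W_L)$ in \eqref{eq:price} between 4 and 32. We have not determined its value. The size of our constant matters in small problems: for $m\le16$, the guarantee reduces to dominance, which is supplied by Berger's estimator. The new content lies in larger problems, where the price stays bounded however large the available gain becomes. We do not claim that the ABME has lower MSE than the plug-in BME at every $\x$.

If dominance is not required, the price can be lowered. Consider a chain with $\W\preceq\epsmax\I$, and end the path at $\epsmax\I$. Omit the lowering of the largest entries and the correction, and use $\kappa\equiv\epsmax$ in \eqref{eq:Delta}. The proofs of Lemma~\ref{le:select} and of the inequality $D\le V$ are unchanged. They give an excess of at most $(16\ln2)\epsmax<11.1\epsmax$ over the best member of the chain.

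Theorems~\ref{th:general} and~\ref{th:lower} show that $\epsmax\ln d$ is the order of the price for the worst shape. They do not identify all shapes for which the price is bounded. In particular, for ellipsoids whose matrix $\T$ does not commute with $\Q$, we have only the logarithmic upper bound.

\section{Conclusion}

For the spherical and ellipsoidal sets on which blind minimax estimation was built, no condition on the effective dimension is needed. With three or more parameters, a single estimator strictly dominates LS and comes within $32\epsmax$ of the linear minimax estimator of every radius. Dominance remains possible for all other bounded shapes, but in the worst case the price of not knowing the radius grows logarithmically with the effective dimension.

\begin{thebibliography}{99}

\bibitem{pinsker} M.~S. Pinsker, ``Optimal filtering of square-integrable signals in Gaussian noise,'' \emph{Probl. Inf. Transm.}, vol.~16, pp.~120--133, 1980.

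\bibitem{ebn} Y.~C. Eldar, A.~Ben-Tal, and A.~Nemirovski, ``Robust mean-squared error estimation in the presence of model uncertainties,'' \emph{IEEE Trans. Signal Process.}, vol.~53, pp.~168--181, 2005.

\bibitem{stein56} C.~Stein, ``Inadmissibility of the usual estimator for the mean of a multivariate normal distribution,'' in \emph{Proc. 3rd Berkeley Symp. Math. Statist. Probab.}, vol.~1, 1956, pp.~197--206.

\bibitem{js} W.~James and C.~Stein, ``Estimation with quadratic loss,'' in \emph{Proc. 4th Berkeley Symp. Math. Statist. Probab.}, vol.~1, 1961, pp.~361--379.

\bibitem{berger76} J.~O. Berger, ``Admissible minimax estimation of a multivariate normal mean with arbitrary quadratic loss,'' \emph{Ann. Statist.}, vol.~4, pp.~223--226, 1976.

\bibitem{be} Z.~Ben-Haim and Y.~C. Eldar, ``Blind minimax estimation,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, no.~9, pp.~3145--3157, 2007.

\bibitem{berger82} J.~O. Berger, ``Selecting a minimax estimator of a multivariate normal mean,'' \emph{Ann. Statist.}, vol.~10, pp.~81--92, 1982.

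\bibitem{tan} Z.~Tan, ``Improved minimax estimation of a multivariate normal mean under heteroscedasticity,'' \emph{Bernoulli}, vol.~21, pp.~574--603, 2015.

\bibitem{jing} W.~Jing, X.~Chen, Y.~Duan, K.~Wang, and Y.~Zhang, ``Tuning-free covariance-aware sequential shrinkage for multi-source estimation,'' arXiv:2606.30615, 2026.

\bibitem{kneip} A.~Kneip, ``Ordered linear smoothers,'' \emph{Ann. Statist.}, vol.~22, pp.~835--866, 1994.

\bibitem{cgk} E.~Chernousova, Y.~Golubev, and K.~Krymova, ``Ordered smoothers with exponential weighting,'' arXiv:1211.4207, 2012.

\bibitem{by} P.~C. Bellec and D.~Yang, ``The cost-free nature of optimally tuning Tikhonov regularizers and other ordered smoothers,'' arXiv:1905.12517, 2019.

\bibitem{ct} L.~Cavalier and A.~B. Tsybakov, ``Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation,'' \emph{Math. Methods Statist.}, vol.~10, pp.~247--282, 2001.

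\bibitem{stein81} C.~Stein, ``Estimation of the mean of a multivariate normal distribution,'' \emph{Ann. Statist.}, vol.~9, pp.~1135--1151, 1981.

\bibitem{lb} G.~Leung and A.~R. Barron, ``Information theory and mixing least-squares regressions,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, pp.~3396--3410, 2006.

\bibitem{george} E.~I. George, ``Minimax multiple shrinkage estimation,'' \emph{Ann. Statist.}, vol.~14, pp.~188--205, 1986.

\bibitem{ds} A.~S. Dalalyan and J.~Salmon, ``Sharp oracle inequalities for aggregation of affine estimators,'' \emph{Ann. Statist.}, vol.~40, pp.~2327--2355, 2012.

\bibitem{bhatt} P.~K. Bhattacharya, ``Estimating the mean of a multivariate normal population with general quadratic loss function,'' \emph{Ann. Math. Statist.}, vol.~37, pp.~1819--1824, 1966.

\bibitem{xkb} X.~Xie, S.~C. Kou, and L.~D. Brown, ``SURE estimates for a heteroscedastic hierarchical model,'' \emph{J. Amer. Statist. Assoc.}, vol.~107, pp.~1465--1479, 2012.

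\bibitem{drz} D.~Dai, P.~Rigollet, and T.~Zhang, ``Deviation optimal learning using greedy $Q$-aggregation,'' \emph{Ann. Statist.}, vol.~40, pp.~1878--1905, 2012.

\bibitem{bellec} P.~C. Bellec, ``Optimal bounds for aggregation of affine estimators,'' \emph{Ann. Statist.}, vol.~46, pp.~30--59, 2018.

\end{thebibliography}

\end{document}
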